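\documentclass[a4paper,fleqn,11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ent}{\mathrm{H}}
\newcommand{\dist}{\mathcal{P}}
\newcommand{\graphs}{\mathcal{G}}
\newcommand{\probgraphs}{\mathcal{G}_{\textnormal{prob}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{Probabilistic refinement of spectral points\\ without a covering lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vrana (arXiv:1903.01857, 2019) proved that each point in the asymptotic
spectrum of graphs has a probabilistic refinement, and that the logarithms of
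these refinements are characterized by four affine conditions. His proof covers
vertex-transitive graphs by random translates of an induced subgraph, and uses a
quantitative continuity estimate to pass from rational to arbitrary
distributions.

We give a short proof of both directions that needs neither ingredient.
Rounding down defines the refinement at all distributions at once, and makes
every required property elementary except for one inequality involving the
mutual information. We deduce that inequality from the other properties by
splitting a vertex-transitive graph into just two parts.
\end{abstract}

\section{Introduction}

The independence numbers of the strong powers of a graph $G$ grow at the rate
\begin{equation}
\Theta(G)=\lim_{n\to\infty}\sqrt[n]{\alpha(G^{\boxtimes n})},
\end{equation}
known as the Shannon capacity of $G$ \cite{Sha56}. Its logarithm measures how
much information can be sent without error through a channel with confusability
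graph $G$. Notation is collected in Section~\ref{sec:preliminaries}.

Building on the work of Strassen \cite{Str88}, Zuiddam \cite{Zui19} showed that
$\Theta(G)$ is the least value taken at $G$ by a \emph{spectral point}. This is
a function $f:\graphs\to\R_{\ge0}$ on the isomorphism classes of graphs such
that, for all $G$ and $H$,
\begin{enumerate}[label=(S\arabic*)]
\item $f(G\sqcup H)=f(G)+f(H)$,
\item $f(G\boxtimes H)=f(G)f(H)$,
\item $f(H)\le f(G)$ whenever a homomorphism $\overline H\to\overline G$ exists,
\item $f(K_1)=1$.
\end{enumerate}
The spectral points form the \emph{asymptotic spectrum of graphs}
$\Delta(\graphs)$. The Lov\'asz number and the fractional clique cover number
are two examples.

Csisz\'ar and K\"orner \cite{CK81} studied a version of the capacity in which
only words with approximately prescribed letter frequencies are allowed, and
Marton \cite{Mar93} studied the corresponding version of the Lov\'asz number.
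Vrana \cite{Vra21} constructed such a \emph{probabilistic refinement} for every
spectral point and determined which functions are obtained. His result gives
$\Delta(\graphs)$ a convex structure, and hence a way to interpolate between
spectral points. Two recent papers place these ideas in general frameworks.
In \cite{Vra26}, sequences of subgraphs induced on type classes are treated as
elements of a completion of the semiring of graphs. In \cite{VZ26}, Vrana and
Zuiddam interpolate between spectral points of semirings with a type
decomposition and a cover property, and recover the interpolation for graphs.

Our purpose is to give a short, self-contained proof of the characterization
in \cite{Vra21}.

\subsection{Results}

We call a pair $(G,P)$, with $G$ a nonempty graph and $P$ a distribution on
$V(G)$, a \emph{probabilistic graph}, and write $\probgraphs$ for the set of
such pairs up to isomorphism. The set $T^n_{B_\epsilon(P)}$ consists of the
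words of length $n$ whose empirical distribution is within distance less than
$\epsilon$ of $P$. The two statements to be proved are
\cite[Theorems 1.1 and 1.2]{Vra21}.

\begin{theorem}\label{thm:forward}
For each $f\in\Delta(\graphs)$ and each probabilistic graph $(G,P)$, the limit
\begin{equation}\label{eq:refinement}
f(G,P):=\lim_{\epsilon\to0}\limsup_{n\to\infty}
\sqrt[n]{f\big(G^{\boxtimes n}[T^n_{B_\epsilon(P)}]\big)}
\end{equation}
exists, and $f(G)=\max_P f(G,P)$. The function $F(G,P)=\log f(G,P)$ has the
following properties, for all nonempty graphs $G$ and $H$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $F(G,\cdot)$ is concave.
\item For $P\in\dist(V(G)\times V(H))$ with marginals $P_G$ and $P_H$,
\[
F(G\boxtimes H,P)\le F(G,P_G)+F(H,P_H)\le F(G\boxtimes H,P)+I(G:H)_P.
\]
\item For $P_G\in\dist(V(G))$, $P_H\in\dist(V(H))$ and $p\in[0,1]$,
\[
F(G\sqcup H,pP_G\oplus(1-p)P_H)=pF(G,P_G)+(1-p)F(H,P_H)+h(p).
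\]
\item For a homomorphism $\varphi:\overline H\to\overline G$ and
$P\in\dist(V(H))$,
\[
F(H,P)\le F(G,\varphi_*P).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:converse}
Suppose that $F:\probgraphs\to\R$ satisfies \textup{(P1)--(P4)}. Put
$f(G)=\max_P2^{F(G,P)}$ for nonempty $G$, and let $f$ vanish on the empty
graph. Then the maxima exist, $f\in\Delta(\graphs)$, and the limit
\eqref{eq:refinement} equals $2^{F(G,P)}$ for every $(G,P)$.
\end{theorem}

The substantial assertion is the second inequality in (P2). It reduces to
bounding $f(\Gamma)$ in terms of $f(\Gamma[S])$, where $\Gamma$ is
vertex-transitive and $S$ contains a fraction $p$ of its vertices. In
\cite[Lemma 3.1]{Vra21} this is done by covering $\Gamma$ with random translates
of $S$. Our main observation is that the bound is already forced by the
elementary properties of $F$. By (P1) and symmetry, $F(\Gamma,\cdot)$ takes its
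largest value $\log f(\Gamma)$ at the uniform distribution. Splitting $\Gamma$
into $S$ and its complement, and using (P3) and (P4), then gives
\begin{equation}\label{eq:key}
\log f(\Gamma)\le p\log f(\Gamma[S])+(1-p)\log f(\Gamma)+h(p).
\end{equation}
The quantity $\log f(\Gamma)$ occurs on both sides, and solving for it yields
$f(\Gamma)\le(e/p)f(\Gamma[S])$.

For this to be useful, the elementary properties must be available first. In
\cite{Vra21} they are extended from rational distributions by a continuity
estimate that itself depends on the covering lemma. We instead define $F(G,P)$
from the type classes with letter counts $\floor{tP}$, $t\to\infty$, so that no
extension is needed. Continuity and the formula \eqref{eq:refinement} come last.
They are derived from (P1)--(P4), once for both theorems.

Several steps are taken from \cite{Vra21}: the comparisons between type classes
in Lemma~\ref{lem:types}, the reduction of (P2) to vertex-transitive graphs, the
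optimality of the uniform distribution on such graphs, and the verification of
(S1)--(S4) in the converse. The only outside facts that we use are the standard
estimate \eqref{eq:typesize} and the weak law of large numbers.

\subsection{Organization of this paper}

Section~\ref{sec:preliminaries} fixes the notation for graphs, distributions and
type classes. Both theorems are proved in Section~\ref{sec:refinement}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite, simple and undirected, and are called nonempty if they have a
vertex. We write $\overline G$ for the complement, $G[S]$ for an induced subgraph
and $G\sqcup H$ for the disjoint union. In the strong product $G\boxtimes H$, two
distinct elements of $V(G)\times V(H)$ are adjacent if they are equal or adjacent
in each coordinate. The vertices of $G^{\boxtimes n}$ are the words of length $n$
over $V(G)$, and $G^{\boxtimes0}=K_1$.

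A homomorphism $\overline H\to\overline G$ is a map $V(H)\to V(G)$ that sends
distinct nonadjacent vertices to distinct nonadjacent vertices. We write
$H\le G$ if there is one. For $S\subseteq V(G)$, the inclusion and the identity
map show that
\begin{equation}\label{eq:induced}
G[S]\le G\le G[S]\sqcup G[V(G)\setminus S].
\end{equation}
Consequently a spectral point $f$ satisfies $f(G)\ge1$ for nonempty $G$, and
$f(G)\le\sum_if(G[S_i])$ for every partition $(S_i)$ of $V(G)$.

The distributions on a finite set $X$ form the simplex $\dist(X)$, in which
$B_\epsilon(P)$ is the open total variation ball of radius $\epsilon$ around
$P$. Logarithms are to base $2$. The Shannon entropy is
$\ent(P)=-\sum_xP(x)\log P(x)$, and $h(p)=\ent((p,1-p))$. The mutual information
in (P2) is $I(G:H)_P=\ent(P_G)+\ent(P_H)-\ent(P)$.

The following notation applies to all nonnegative vectors. For $w$ indexed by
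$X$ we put $|w|=\sum_xw(x)$, and $(\varphi_*w)(y)=\sum_{x:\varphi(x)=y}w(x)$ for
a map $\varphi:X\to Y$. Marginals are the images under coordinate projections.
The vector $w\oplus w'$ on $X\sqcup Y$ restricts to $w$ and $w'$. Inequalities
and the rounding $\floor{w}$ are coordinatewise. Since an integer vector below
$w$ is also below $\floor{w}$,
\begin{equation}\label{eq:rounding}
\floor{w}+\floor{w'}\le\floor{w+w'}
\qquad\text{and}\qquad
\varphi_*\floor{w}\le\floor{\varphi_*w}.
\end{equation}

For $a\in\N^X$, where $0\in\N$, the \emph{type class} $T_a\subseteq X^{|a|}$
consists of the words containing each letter $x$ exactly $a(x)$ times. For
$U\subseteq\dist(X)$, let $T^n_U$ be the union of the $T_a$ with $|a|=n$ and
$a/n\in U$. There are at most $(n+1)^{|X|}$ type classes in $X^n$, and for
$|a|=n\ge1$ we have \cite[Lemma 2.3]{CK11}
\begin{equation}\label{eq:typesize}
(n+1)^{-|X|}\,2^{n\ent(a/n)}\le|T_a|\le2^{n\ent(a/n)}.
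\end{equation}
In particular, as $t\to\infty$,
\begin{equation}\label{eq:typelimit}
\frac{a_t}{t}\to P\in\dist(X)
\quad\Longrightarrow\quad
\frac1t\log|T_{a_t}|\to\ent(P).
\end{equation}
For $a\in\N^{V(G)}$ we abbreviate $G_a=G^{\boxtimes|a|}[T_a]$. Permuting the
positions of a word shows that $G_a$ is vertex-transitive.

\section{Probabilistic refinement of spectral points}\label{sec:refinement}

Let us say that $F:\probgraphs\to\R$ \emph{lifts} a spectral point $f$ if
\begin{equation}
\log f(G)=\sup_{P\in\dist(V(G))}F(G,P)\qquad\text{for every nonempty graph }G.
\end{equation}
We first construct a lift satisfying (P1)--(P4), and then show that any such
lift is given by \eqref{eq:refinement}. Fix $f\in\Delta(\graphs)$ and write
$L_G(a)=\log f(G_a)$.

\begin{lemma}\label{lem:types}
Let $G$ and $H$ be nonempty graphs, $a,a'\in\N^{V(G)}$ and $b\in\N^{V(H)}$.
\begin{enumerate}[label=\textup{(\roman*)}]
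\item $0\le L_G(a)\le|a|\log f(G)$ and $L_G(a)+L_G(a')\le L_G(a+a')$. In
particular, $L_G$ is nondecreasing.
\item If $c\in\N^{V(G)\times V(H)}$ has marginals $a$ and $b$, then
$(G\boxtimes H)_c$ is an induced subgraph of $G_a\boxtimes H_b$. Hence
$L_{G\boxtimes H}(c)\le L_G(a)+L_H(b)$.
\item $L_{G\sqcup H}(a\oplus b)=L_G(a)+L_H(b)+\log\binom{|a|+|b|}{|a|}$.
\item If $\varphi:\overline H\to\overline G$ is a homomorphism, then
$L_H(b)\le L_G(\varphi_*b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $K_1\le G_a\le G^{\boxtimes|a|}$ and
$T_a\times T_{a'}\subseteq T_{a+a'}$. For (ii), reading a word of pairs as a pair
of words gives $T_c\subseteq T_a\times T_b$. For (iii), group the words in
$T_{a\oplus b}$ by the set of positions holding a letter from $G$. There are
$\binom{|a|+|b|}{|a|}$ groups, each induces a copy of $G_a\boxtimes H_b$, and no
edge joins different groups. For (iv), applying $\varphi$ letter by letter shows
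that $H_b\le G_{\varphi_*b}$.
\end{proof}

\begin{proposition}\label{prop:construction}
For every probabilistic graph $(G,P)$,
\begin{equation}\label{eq:definition}
F(G,P):=\sup_{t>0}\frac1tL_G(\floor{tP})=\lim_{t\to\infty}\frac1tL_G(\floor{tP}).
\end{equation}
This function lifts $f$ and satisfies \textup{(P1)}, \textup{(P3)},
\textup{(P4)} and the first inequality in \textup{(P2)}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:types}(i), the supremum lies in $[0,\log f(G)]$. For $s,t>0$
we have $\floor{tP}\ge\floor{t/s}\floor{sP}$, so
$L_G(\floor{tP})\ge\floor{t/s}L_G(\floor{sP})$. Thus the lower limit in
\eqref{eq:definition} is at least $L_G(\floor{sP})/s$ for every $s$, which proves
\eqref{eq:definition}. It follows that $L_G(\floor{tpP})/t\to pF(G,P)$ for every
$p\ge0$.

Lemma~\ref{lem:types}, together with \eqref{eq:rounding} and the monotonicity of
$L$, gives
\begin{align*}
L_G(\floor{tpP_0})+L_G(\floor{t(1-p)P_1})
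 &\le L_G\big(\floor{t(pP_0+(1-p)P_1)}\big),\\
L_{G\boxtimes H}(\floor{tP})&\le L_G(\floor{tP_G})+L_H(\floor{tP_H}),\\
L_H(\floor{tP})&\le L_G(\floor{t\varphi_*P}).
\end{align*}
Here $P_0,P_1\in\dist(V(G))$ and $p\in[0,1]$ in the first line, and the other
two lines use the notation of (P2) and (P4). Dividing by $t$ and letting
$t\to\infty$ proves (P1), the first inequality in (P2), and (P4). Property (P3)
follows in the same way from Lemma~\ref{lem:types}(iii) with $a=\floor{tpP_G}$
and $b=\floor{t(1-p)P_H}$, because $\frac1t\log\binom{|a|+|b|}{|a|}\to h(p)$ by
\eqref{eq:typelimit}.

Finally, let $M=\sup_PF(G,P)$, so that $M\le\log f(G)$. If $|a|=n\ge1$, taking
$t=n$ in the supremum \eqref{eq:definition} gives $L_G(a)\le nF(G,a/n)\le nM$.
Therefore
\[
f(G)^n=f(G^{\boxtimes n})\le\sum_{|a|=n}f(G_a)\le(n+1)^{|V(G)|}\,2^{nM}.
\]
Letting $n\to\infty$ shows that $\log f(G)\le M$.
\end{proof}

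The next inequality will give both the missing half of (P2) and the lower bound
in \eqref{eq:refinement}.

\begin{lemma}\label{lem:split}
Let $F$ be any lift of $f$ satisfying \textup{(P3)} and \textup{(P4)}. If
$S\subseteq V(G)$ and $p=P(S)>0$, then
\begin{equation}
F(G,P)\le p\log f(G[S])+(1-p)\log f(G)+h(p).
\end{equation}
\end{lemma}
\begin{proof}
This is clear if $S=V(G)$. Otherwise put $S'=V(G)\setminus S$ and write
$P=pQ\oplus(1-p)Q'$ with $Q\in\dist(S)$ and $Q'\in\dist(S')$. Applying (P4) to
the identity map in \eqref{eq:induced}, and then (P3), we obtain
\[
F(G,P)\le pF(G[S],Q)+(1-p)F(G[S'],Q')+h(p).
\]
Now use $F(G[S],Q)\le\log f(G[S])$ and
$F(G[S'],Q')\le\log f(G[S'])\le\log f(G)$.
\end{proof}

\begin{lemma}\label{lem:transitive}
If $\Gamma$ is vertex-transitive and $S\subseteq V(\Gamma)$ is nonempty, then
\begin{equation}
f(\Gamma)\le e\,\frac{|V(\Gamma)|}{|S|}\,f(\Gamma[S]).
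\end{equation}
\end{lemma}
\begin{proof}
Let $F$ be the lift from Proposition~\ref{prop:construction}. Averaging any
distribution on $V(\Gamma)$ over the automorphisms of $\Gamma$ produces the
uniform distribution $u$, and by (P1) it does not decrease $F$. Hence
$F(\Gamma,u)=\log f(\Gamma)$. Lemma~\ref{lem:split} for $(\Gamma,u)$ is then
exactly \eqref{eq:key}, with $p=|S|/|V(\Gamma)|$. Subtracting
$(1-p)\log f(\Gamma)$ and dividing by $p$ gives
\[
\log f(\Gamma)\le\log f(\Gamma[S])+\frac{h(p)}{p}
\le\log f(\Gamma[S])+\log\frac ep,
\]
where the last step uses $-(1-p)\ln(1-p)\le p$.
\end{proof}

Passing to strong powers removes the factor $e$, although we will not need this.
The resulting inequality also follows from \cite[Lemma 3.1]{Vra21}; see
\cite{BBZ24} for applications of such bounds. What differs here is the proof.

\begin{proposition}\label{prop:mutual}
The function \eqref{eq:definition} satisfies the second inequality in
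\textup{(P2)}.
\end{proposition}
\begin{proof}
Let $c_t=\floor{tP}$ and let $a_t,b_t$ be its marginals. The graph
$G_{a_t}\boxtimes H_{b_t}$ is vertex-transitive, so Lemmas~\ref{lem:types}(ii)
and~\ref{lem:transitive} give
\begin{equation}\label{eq:mutual}
L_G(a_t)+L_H(b_t)\le L_{G\boxtimes H}(c_t)
+\log\frac{e\,|T_{a_t}|\,|T_{b_t}|}{|T_{c_t}|}.
\end{equation}
We have $c_t/t\to P$, $a_t/t\to P_G$ and $b_t/t\to P_H$. By
\eqref{eq:typelimit}, the right side of \eqref{eq:mutual} divided by $t$ tends
to $F(G\boxtimes H,P)+I(G:H)_P$. For fixed $\theta\in(0,1)$ and large $t$ we have
$a_t\ge\floor{t\theta P_G}$ and $b_t\ge\floor{t\theta P_H}$. The left side
divided by $t$ therefore has lower limit at least
$\theta\big(F(G,P_G)+F(H,P_H)\big)$. Let $\theta\to1$.
\end{proof}

From here on, $F$ is an arbitrary function with the stated properties.

\begin{lemma}\label{lem:continuous}
If $F:\probgraphs\to\R$ satisfies \textup{(P2)} and \textup{(P3)}, then $F$
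vanishes on $K_1$, and $F(G,\cdot)$ is continuous for every nonempty $G$.
\end{lemma}
\begin{proof}
By (P2) with $G=H=K_1$, the value of $F$ on $K_1$ equals twice itself, so it is
$0$. By (P3), $F(\overline{K_2},(p,1-p))=h(p)$.

Let $P=pP_0+(1-p)P_1$ with $P_0,P_1\in\dist(V(G))$. The distribution
$pP_0\oplus(1-p)P_1$ on $G\sqcup G\cong G\boxtimes\overline{K_2}$ has marginals
$P$ and $(p,1-p)$, and mutual information $\ent(P)-p\ent(P_0)-(1-p)\ent(P_1)$.
Substituting (P3) into (P2) and cancelling $h(p)$ gives
\[
0\le F(G,P)-pF(G,P_0)-(1-p)F(G,P_1)\le\ent(P)-p\ent(P_0)-(1-p)\ent(P_1).
\]
Thus $F(G,\cdot)$ and $\ent-F(G,\cdot)$ are both concave.

We recall why a concave function $g:\dist(X)\to\R$ is lower semicontinuous. It is
bounded below by the minimum $m$ of its values at the point masses. Given $P$ and
$\delta\in(0,1)$, every $Q$ close enough to $P$ satisfies $Q\ge(1-\delta)P$. Then
$Q=(1-\delta)P+\delta R$ for a distribution $R$, and
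$g(Q)\ge(1-\delta)g(P)+\delta m$. Letting $\delta\to0$ gives
$\liminf_{Q\to P}g(Q)\ge g(P)$.

Hence $F(G,\cdot)$ and $\ent-F(G,\cdot)$ are lower semicontinuous. As $\ent$ is
continuous, so is $F(G,\cdot)$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $F$ satisfy \textup{(P1)--(P4)} and lift a spectral point $f$. For every
nonempty open convex set $U\subseteq\dist(V(G))$,
\begin{equation}\label{eq:open}
\lim_{n\to\infty}\frac1n\log f(G^{\boxtimes n}[T^n_U])=\sup_{P\in U}F(G,P).
\end{equation}
Consequently the limit \eqref{eq:refinement} exists and equals $2^{F(G,P)}$.
\end{proposition}
\begin{proof}
Write $\Gamma_n=G^{\boxtimes n}[T^n_U]$, which is nonempty for large $n$. Let $Q$
be a distribution on $T^n_U$, with one-letter marginals $Q_1,\dots,Q_n$. Their
average $\bar Q$ is the expected empirical distribution of a word drawn from $Q$,
so $\bar Q\in U$ by convexity. By (P4), the first inequality in (P2), and (P1),
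\[
F(\Gamma_n,Q)\le F(G^{\boxtimes n},Q)\le\sum_{i=1}^nF(G,Q_i)\le nF(G,\bar Q).
\]
Taking the supremum over $Q$ gives $\log f(\Gamma_n)\le n\sup_{P\in U}F(G,P)$.

For the lower bound, fix $P\in U$. Since $U$ is open, the weak law of large
numbers gives $p_n:=P^{\otimes n}(T^n_U)\to1$. For product distributions (P2) is
an equality, so by Lemma~\ref{lem:split}
\[
nF(G,P)=F(G^{\boxtimes n},P^{\otimes n})
\le p_n\log f(\Gamma_n)+(1-p_n)\,n\log f(G)+1.
\]
Hence $\liminf_n\frac1n\log f(\Gamma_n)\ge F(G,P)$, which proves \eqref{eq:open}.
For the last assertion, take $U=B_\epsilon(P)$ and let $\epsilon\to0$, using
Lemma~\ref{lem:continuous}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
By Propositions~\ref{prop:construction} and~\ref{prop:mutual}, the function
\eqref{eq:definition} lifts $f$ and satisfies (P1)--(P4). By
Proposition~\ref{prop:limit} it is the logarithm of \eqref{eq:refinement}. Its
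supremum $\log f(G)$ over the compact set $\dist(V(G))$ is attained, by
Lemma~\ref{lem:continuous}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Lemma~\ref{lem:continuous} shows that the maxima exist and that $f(K_1)=1$, which
is (S4). Properties (S1)--(S3) are trivial if one of the graphs is empty, so let
$G$ and $H$ be nonempty.

Maximizing over $P$ in (P4) gives (S3). The first inequality in (P2) gives
$f(G\boxtimes H)\le f(G)f(H)$. The second, applied to the product of two
maximizing distributions, gives the reverse inequality. This proves (S2). Every
distribution on $V(G\sqcup H)$ has the form $pP_G\oplus(1-p)P_H$, so (P3) implies
\[
\log f(G\sqcup H)=\max_{p\in[0,1]}
\left(p\log\frac{f(G)}{p}+(1-p)\log\frac{f(H)}{1-p}\right).
\]
By concavity of the logarithm, the expression in parentheses is at most
$\log(f(G)+f(H))$, with equality at $p=f(G)/(f(G)+f(H))$. This proves (S1).

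Thus $f\in\Delta(\graphs)$. Since $F$ lifts $f$ by definition,
Proposition~\ref{prop:limit} identifies $2^{F(G,P)}$ with the limit
\eqref{eq:refinement}.
\end{proof}

\end{document}
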